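\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\AP}{\mathfrak{a}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Ai}{\operatorname{Ai}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Airy line ensemble from the Cameron--Martin formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $N$ mutually avoiding Brownian bridges with common endpoints, and rescale them around the apex of the highest one. Corwin and Hammond proved that the rescaled curves converge in law, locally uniformly, to an ensemble of continuous non-intersecting curves with the Brownian Gibbs property. They also proved a version of this result for general sequences of Brownian Gibbs ensembles.

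We give a short proof of both theorems. Raising the top $k$ curves by a common non-negative function cannot create an intersection, so the Cameron--Martin formula survives the conditioning as an inequality. For trapezoidal functions, this inequality yields Kolmogorov's tightness criterion for the sum of the top $k$ curves. For triangular functions, it shows that two limiting curves cannot meet at a given time. The Gibbs property then passes to the limit by weak convergence. The proof uses no monotone coupling, no stopping domain and no estimate on acceptance probabilities, and it dispenses with the hypothesis on gaps in the general theorem.
\end{abstract}

\maketitle

\section{Introduction}

Systems of mutually avoiding random paths describe eigenvalues of matrix diffusions, layers of growth models and level lines of random tilings. Their correlation functions are often determinants, and asymptotic analysis of these determinants near the outermost path leads to the multi-line Airy process of Pr\"ahofer and Spohn \cite{PS}. Such an analysis concerns finitely many times, and statements about whole paths need something more. Johansson \cite{Joh} obtained a functional limit theorem for the top path by further work with the formulas.

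Corwin and Hammond \cite{CH} treated all of the paths by means of the \emph{Brownian Gibbs property}. Informally, an ensemble has this property if, given everything outside a window of times and indices, the curves inside are Brownian bridges subject only to the rule that no two curves meet. They showed that edge-scaled non-intersecting Brownian bridges converge as random continuous functions, that the limiting curves never touch, and that the limit again has the Brownian Gibbs property. After a parabolic shift and a rescaling, this limit is the \emph{Airy line ensemble}.

The obstacle is that the avoidance event might become very unlikely as the number of curves grows. In that case, conditioning on it could conceivably make the curves rough or press them together. In \cite{CH} this is excluded by a lower bound on the probability of avoidance, called the acceptance probability. The bound is the technical core of that paper. It relies on a Gibbs property for random domains, on monotone couplings built from Markov chains on discrete paths, on the concave majorant of a lower curve, and on a two-stage separation argument.

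The purpose of this article is to show that the acceptance probability need not be estimated. We compare the conditioned measure with a translate of itself, so that the normalization cancels. For $S=\LL_1+\dots+\LL_k$, the sum of the top $k$ curves, the comparison gives
\begin{equation}\label{e.intro}
\EE\exp\Big(-\int h'\,dS\Big)\le\exp\Big(\frac k2\int h'(t)^2\,dt\Big)
\end{equation}
for every compactly supported, piecewise linear $h\ge0$. In words, $S$ is concave up to Gaussian errors. A concave function which is controlled at a few points is Lipschitz between the inner ones, and the argument for this fact turns \eqref{e.intro} into tightness. The same comparison keeps the limiting curves apart.

Several other proofs of tightness have appeared since \cite{CH}. Dauvergne and Vir\'ag \cite{DV} verify Kolmogorov's criterion for Dyson's Brownian motion, using stochastic domination, increment bounds for non-intersecting bridges and tail bounds for GUE eigenvalues; see also Hammond \cite{Ham}. Dauvergne, Nica and Vir\'ag \cite[Theorem 4.1]{DNV} give a concise argument that also covers random walks. It uses monotonicity, and it assumes that the finite-dimensional limit is the Airy line ensemble. Wu \cite{Wu} obtains sharp increment bounds for centred curves from Caffarelli's contraction theorem, through an inequality of Harg\'e. Unlike ours, those bounds are uniform in the index of the curve, but they require log-concavity, which a general Brownian Gibbs ensemble need not have. These three arguments address tightness. The one given here also proves non-intersection and the Gibbs property of the limit, in the full generality of \cite{CH}, from the Cameron--Martin formula, Kolmogorov's criterion and standard facts about weak convergence.

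In another direction, the strategy of \cite{CH} has been extended to discrete ensembles under hypotheses on the top curve alone \cite{DFF,DW,Ser}. Those results also make no assumption on gaps, so the novelty claimed here lies in the proof rather than in the weakening of the hypotheses.

\subsection{Outline}
Section \ref{s.def} sets up notation and states two lemmas. Section \ref{s.main} states the main theorems and proves them from these lemmas and from one increment bound. Section \ref{s.cons} recovers uniform bounds on acceptance probabilities and gaps as a corollary. The increment bound is proved in Section \ref{s.inc}, and the two lemmas in Section \ref{s.lem}.

\subsection{Attribution}
The observation that ordered upward displacements preserve avoidance, together with a comparison of Gaussian densities under such displacements, appears in one step of the separation argument of \cite[Section 5.3]{CH}. It is the closest antecedent of Lemma \ref{l.lift}. Comparing a Gibbs measure with its translates is a classical device in arguments of Mermin--Wagner type \cite{Pfi}. Dauvergne and Syed \cite{DS} use an infinitesimal relative, Gaussian integration by parts, to compute exponential moments of gaps in the KPZ line ensemble. Our proof that free bridges do not touch without crossing follows the idea of \cite[Corollary 2.9]{CH}.

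\section{Definitions and basic lemmas}\label{s.def}

\subsection{Ensembles, boxes and the Gibbs property}

Let $\Sigma$ be $\N$ or $\{1,\dots,n\}$, and let $\Lambda\subseteq\R$ be an interval. Give $X=C(\Sigma\times\Lambda)$ the topology of locally uniform convergence. A \emph{line ensemble} is a random element $\LL=(\LL_i)_{i\in\Sigma}$ of $X$. Its law is determined by its finite-dimensional distributions. It is \emph{non-intersecting} if, almost surely, $\LL_i(t)>\LL_j(t)$ for all $i<j$ and all $t$.

A \emph{box} is a set $D=K\times[a,b]\subseteq\Sigma\times\Lambda$, where $K$ is a finite interval of integers and $a<b$. It is a \emph{top box} if $K=\{1,\dots,k\}$ for some $k$. We attach the following objects to a box, adding a subscript $D$ when necessary.
\begin{itemize}
\item $X_D$ is the set of elements of $X$ that vanish outside $K\times(a,b)$.
\item $B$ is the random element of $X_D$ whose components $B_i$, $i\in K$, are independent standard Brownian bridges on $[a,b]$. It is always independent of the ensembles under discussion.
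\item $\pi f$ is obtained from $f\in X$ by replacing each $f_i$, $i\in K$, by its chord on $[a,b]$. Thus $\pi f$ records exactly the values of $f$ outside $K\times(a,b)$.
\item $\gap(f)$ is the minimum of $f_i(t)-f_{i+1}(t)$ over $t\in[a,b]$ and over the pairs $\{i,i+1\}\subseteq\Sigma$ that meet $K$.
\item $\AP(f)=\PP\big(\gap(\pi f+B)>0\big)$ is the \emph{acceptance probability}. It depends only on $\pi f$.
\end{itemize}
The maps $\pi$ and $\gap$ are continuous.

\begin{definition}
An ensemble $\LL$ is \emph{Gibbs in $D$} if $\AP(\LL)>0$ almost surely and, given $\pi\LL=e$, the conditional law of $\LL$ is that of $e+B$ conditioned on $\gap(e+B)>0$. It has the \emph{Brownian Gibbs property} if it is Gibbs in every box.
\end{definition}

This is \cite[Definition 2.2]{CH} in different notation. If $\LL$ is Gibbs in $D$, then $\gap_D(\LL)>0$ almost surely.

An ensemble on $\{1,\dots,n\}\times[-\tau,\tau]$ will be regarded as one on $\N\times\R$, by continuing each curve as a constant on both sides and setting $\LL_i=\LL_n$ for $i>n$. This preserves the Gibbs property in boxes contained in $\{1,\dots,n-1\}\times(-\tau,\tau)$, since for such boxes the added values are functions of $\pi\LL$. From now on, $X=C(\N\times\R)$, which is a Polish space.

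\subsection{Two lemmas}

We first recall the Cameron--Martin formula. Piecewise linear functions are understood to be continuous and to have finitely many pieces. For a piecewise linear $g\in X_D$ and for $f\in X$, set
\[
\langle g,f\rangle=\sum_{i\in K}\int_a^b g_i'\,df_i,\qquad
M_g(f)=\exp\Big(-\langle g,f\rangle-\tfrac12\langle g,g\rangle\Big).
\]
Here $\langle g,f\rangle$ is a finite linear combination of increments of $f$, so $M_g$ is positive and continuous on $X$. The formula states that, for measurable $G\ge0$,
\begin{equation}\label{e.cm}
\EE\big[G(B+g)M_g(B)\big]=\EE\big[G(B)\big].
\end{equation}
For piecewise linear $g$, this is just a translation in the Gaussian density of the values of $B$ at the break points of $g$. It has two familiar consequences.
\begin{itemize}
\item[(B1)] The laws of $B$ and $B+g$ have the same null sets.
\item[(B2)] $B$ lies in any given non-empty open subset of $X_D$ with positive probability.
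\end{itemize}
Indeed, countably many balls of a given radius with piecewise linear centres cover $X_D$. One of them has positive probability, and by (B1) so does every such ball.

The first lemma is our main tool. Given a top box $D$, call $g\in X_D$ a \emph{lift} if it is piecewise linear and $g_1\ge g_2\ge\dots\ge g_k\ge0$.

\begin{lemma}[Lifting inequality]\label{l.lift}
Let $\LL$ be Gibbs in a top box $D$, and let $g\in X_D$ be a lift. For every measurable $F:X\to[0,\infty)$,
\begin{equation}\label{e.lift}
\EE\big[F(\LL+g)M_g(\LL)\big]\le\EE\big[F(\LL)\big].
\end{equation}
\end{lemma}

The second lemma puts the Gibbs property in a form that involves no division by $\AP$. The identity in part (a) expresses invariance under a Metropolis step, in which free bridges are proposed once and are kept if they avoid each other and their neighbours.

\begin{lemma}\label{l.gibbs}
Let $\LL$ be a line ensemble and $D=K\times[a,b]$ a box, and write $\LL'=\pi\LL+B$.
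\begin{itemize}
\item[(a)] $\LL$ is Gibbs in $D$ if and only if $\AP(\LL)>0$ almost surely and, for all bounded continuous $F:X\to\R$,
\begin{equation}\label{e.metro}
\EE\big[F(\LL);\,\gap(\LL')>0\big]=\EE\big[F(\LL');\,\gap(\LL')>0\big].
\end{equation}
\item[(b)] If $\LL$ is Gibbs in $D$, then it is Gibbs in $J\times[a,b]$ for every interval $J\subseteq K$.
\end{itemize}
\end{lemma}

Both lemmas are proved in Section \ref{s.lem}.

\subsection{The Dyson ensemble and the multi-line Airy process}\label{s.dyson}

Let $W^N_1,\dots,W^N_N$ be standard Brownian bridges on $[-N,N]$ from $0$ to $0$, conditioned to satisfy $W^N_1>\dots>W^N_N$ on $(-N,N)$. As usual, this means the limit in which distinct endpoints merge. The \emph{edge-scaled Dyson line ensemble} and its parabolic shift are
\[
\DD^N_i(t)=N^{-1/3}\big(W^N_i(N^{2/3}t)-2^{1/2}N\big),\qquad
\tilde\DD^N_i(t)=2^{1/2}\DD^N_i(t)+t^2,
\]
for $1\le i\le N$ and $|t|\le N^{1/3}$.

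As in \cite{CH}, the asymptotics at fixed times are taken from random matrix theory. We use three classical facts, none of which concerns regularity of paths.
\begin{itemize}
\item[(F1)] For distinct $t_1,\dots,t_m$, the point process $\{(t_j,\tilde\DD^N_i(t_j)):i\le N,\ j\le m\}$ converges in law, in the vague topology, to the determinantal process on $\{t_1,\dots,t_m\}\times\R$ with the extended Airy kernel
\[
K_{\Ai}(s,x;t,y)=\begin{cases}
\int_0^\infty e^{-u(s-t)}\Ai(x+u)\Ai(y+u)\,du,& s\ge t,\\[2pt]
-\int_{-\infty}^0 e^{-u(s-t)}\Ai(x+u)\Ai(y+u)\,du,& s<t.
\end{cases}
\]
This is the convergence of the extended Hermite kernel at the edge \cite{FNH,TW04}. For exactly the present scaling, see \cite[Theorem 1.2 and its proof]{AFvM} in the case of no wanderers.
\item[(F2)] For each $t$, the sequence $\tilde\DD^N_1(t)$ is tight. It is a rescaled largest GUE eigenvalue, and converges to the Tracy--Widom law \cite{TW94}.
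\item[(F3)] At each time, the limiting point process almost surely has infinitely many points \cite[Theorem 4]{Sos}.
\end{itemize}
By (F1) and (F2), the limiting process has a highest point at each time. By (F3), its points at that time form an infinite decreasing sequence. The joint laws of these labelled points are the \emph{finite-dimensional distributions of the multi-line Airy process}.

\section{Main results}\label{s.main}

The following is \cite[Theorem 3.1]{CH}.

\begin{theorem}\label{t.airy}
There is a continuous non-intersecting line ensemble $\mathcal A$ on $\N\times\R$, unique in law, with the finite-dimensional distributions of the multi-line Airy process. The ensemble defined by $\LL_i(t)=2^{-1/2}(\mathcal A_i(t)-t^2)$ has the Brownian Gibbs property. For all $k\ge1$ and $T>0$, the restriction of $\DD^N$ to $\{1,\dots,k\}\times[-T,T]$ converges weakly, in the uniform topology, to the restriction of $\LL$.
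\end{theorem}

\begin{proof}
By Proposition \ref{p.dyson}, Theorem \ref{t.general} applies to $\DD^N$. Hence $\DD^N$ converges weakly in $X$ to a non-intersecting ensemble $\LL$ with the Brownian Gibbs property. Set $\mathcal A_i(t)=2^{1/2}\LL_i(t)+t^2$. Proposition \ref{p.dyson} identifies the finite-dimensional distributions of $\mathcal A$, and these determine its law.
\end{proof}

\subsection{Remarks on the proof}
The argument has three steps: tightness, distinctness of the limiting curves at a fixed time, and the Gibbs property of the limit. Non-intersection at all times is read off from the third step. With the steps in this order, we only need to know that the acceptance probability of the \emph{limit} is positive, and this holds because a non-empty open set has positive Wiener measure.

We work with sums of curves because $\LL_k$ is pushed from both sides, whereas in $\LL_1+\dots+\LL_k$ the internal pushes cancel. Only the push from $\LL_{k+1}$ remains, and it has a sign.

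\subsection{The general theorem}

Consider the following hypotheses on a sequence of line ensembles $\LL^N$.
\begin{itemize}
\item[(G)] For each top box $D$, the ensemble $\LL^N$ is Gibbs in $D$ for all large $N$.
\item[(T)] For each $i\in\N$ and $t\in\Z$, the sequence $\LL^N_i(t)$ is tight.
\end{itemize}

\begin{theorem}\label{t.general}
Under {\rm(G)} and {\rm(T)}, the sequence $\LL^N$ is tight in $X$, and every subsequential limit is non-intersecting and has the Brownian Gibbs property. If the finite-dimensional distributions of $\LL^N$ also converge, then $\LL^N$ converges weakly to the line ensemble, unique in law, which has the limiting finite-dimensional distributions.
\end{theorem}

This contains \cite[Theorem 3.8]{CH}. That theorem concerns Brownian Gibbs ensembles on $\{1,\dots,k_N\}\times[-T_N,T_N]$ with $k_N,T_N\to\infty$, for which (G) holds. Its hypothesis (H2) is finite-dimensional convergence, which implies (T). Its hypothesis (H3), a uniform lower bound on gaps at fixed times, is not needed.

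The only quantitative estimate is the next one, which is proved in Section \ref{s.inc}.

\begin{proposition}\label{p.inc}
Let $T>0$, and let $\LL$ be Gibbs in $\{1,\dots,k\}\times[-T-1,T+1]$. Put
\[
S=\LL_1+\dots+\LL_k,\qquad R=1+|S(T+1)-S(T)|+|S(-T)-S(-T-1)|.
\]
There is a constant $C$, depending only on $k$ and $T$, such that
\[
\EE\bigg[\Big|\frac{S(t)-S(s)}{R}\Big|^4\bigg]\le C|t-s|^2\qquad\text{for all }s,t\in[-T,T].
\]
\end{proposition}

In the next two propositions, $\LL$ is the weak limit in $X$ of a sequence $\LL^N$ that satisfies (G).

\begin{proposition}\label{p.distinct}
For each $k\in\N$ and $t\in\R$, almost surely $\LL_k(t)\ne\LL_{k+1}(t)$.
\end{proposition}

\begin{proposition}\label{p.limit}
The ensemble $\LL$ is Gibbs in every top box.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.general}]
Kolmogorov's criterion \cite[Corollary 16.9]{Kal} states that continuous processes $Y^N$ on $[-T,T]$ are tight if $Y^N(0)$ is tight and $\EE|Y^N(t)-Y^N(s)|^4\le C|t-s|^2$ uniformly in $N$. Fix $k,T\in\N$, and form $S^N$ and $R^N$ from $\LL^N$ as in Proposition \ref{p.inc}. By (T), the sequences $S^N(0)$ and $R^N\ge1$ are tight. By (G) and Proposition \ref{p.inc}, the criterion applies to $Y^N=S^N/R^N$ once finitely many $N$ are discarded. Hence $S^N=R^NY^N$ is tight in $C[-T,T]$. Taking the difference of the sums for $k$ and $k-1$ shows that $\LL^N_k$ is tight in $C[-T,T]$. Since $k$ and $T$ are arbitrary, $\LL^N$ is tight in $X$.

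By Proposition \ref{p.limit}, a subsequential limit $\LL$ is Gibbs in every top box, and by Lemma \ref{l.gibbs}(b) it is Gibbs in every box. Almost surely, $\gap_D(\LL)>0$ for all of the boxes $D=\{1,\dots,k\}\times[-k,k]$, so $\LL$ is non-intersecting. If the finite-dimensional distributions converge, then all subsequential limits have the same law, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.distinct}]
Let $\Gamma=\LL_k(t)-\LL_{k+1}(t)$, and fix $\lambda>0$. Let $g$ be the lift with $g_i(u)=\lambda(1-|u-t|)^+$ for $i\le k$, and let
\[
F_n(f)=\big(1-n\,|f_k(t)-f_{k+1}(t)-\lambda|\big)^+.
\]
The function $F_n$ is bounded and continuous, and $f\mapsto F_n(f+g)M_g(f)$ is non-negative and continuous. Weak convergence and Lemma \ref{l.lift} therefore give
\[
\EE\big[F_n(\LL+g)M_g(\LL)\big]\le\liminf_{N\to\infty}\EE\big[F_n(\LL^N+g)M_g(\LL^N)\big]\le\EE\big[F_n(\LL)\big].
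\]
On $\{\Gamma=0\}$ we have $F_n(\LL+g)=1$. Letting $n\to\infty$ on the right, we obtain
\[
\EE\big[M_g(\LL);\,\Gamma=0\big]\le\PP(\Gamma=\lambda).
\]
Since $M_g>0$, an atom of $\Gamma$ at $0$ would force an atom at every $\lambda>0$. A random variable has at most countably many atoms, so $\PP(\Gamma=0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.limit}]
Fix $D=\{1,\dots,k\}\times[a,b]$. We check the two conditions of Lemma \ref{l.gibbs}(a). The set $\{\gap\ge0\}$ is closed, so $\gap(\LL)\ge0$ almost surely. By Proposition \ref{p.distinct}, almost surely $\LL_1>\dots>\LL_{k+1}$ at the times $a$ and $b$.

Define $v\in X_D$ by $v_i(t)=(k+1-i)\min\{t-a,b-t\}$ for $(i,t)\in D$. Adding a positive multiple of $v$ strictly widens each of the first $k$ gaps throughout $(a,b)$. Hence, for every $f$ with $f_1>\dots>f_{k+1}$ at the times $a$ and $b$,
\begin{equation}\label{e.widen}
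\gap(f)\ge0\quad\Longrightarrow\quad\gap(f+\lambda v)>0\ \text{ for all }\lambda>0.
\end{equation}
In particular, the open set $\{\beta\in X_D:\gap(\pi\LL+\beta)>0\}$ almost surely contains $\LL-\pi\LL+v$. By (B2), $\AP(\LL)>0$ almost surely.

Next let $\LL'=\pi\LL+B$. Each of the functions $\LL'+\lambda v$, $\lambda\in\R$, agrees with $\LL$ at the times $a$ and $b$. By \eqref{e.widen}, almost surely at most one $\lambda$ satisfies $\gap(\LL'+\lambda v)=0$. So there is a deterministic $\lambda$ for which this event is null. By (B1), applied conditionally on $\LL$,
\begin{equation}\label{e.null}
\PP\big(\gap(\LL')=0\big)=0.
\end{equation}

For large $N$, the identity \eqref{e.metro} holds for $\LL^N$. Each side is the expectation of a bounded function of $(\LL^N,B)$ which is continuous at every $(f,\beta)$ with $\gap(\pi f+\beta)\ne0$. The pair $(\LL^N,B)$ converges weakly to $(\LL,B)$, so \eqref{e.null} allows us to pass to the limit on both sides. Thus \eqref{e.metro} holds for $\LL$.
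\end{proof}

\subsection{The Dyson ensemble satisfies the hypotheses}

\begin{proposition}\label{p.dyson}
The sequence $\DD^N$ satisfies {\rm(G)} and {\rm(T)}, and the finite-dimensional distributions of $\tilde\DD^N$ converge to those of the multi-line Airy process.
\end{proposition}

\begin{proof}
Let $q_u(x,y)$ be the transition density of Brownian motion in $\R^N$ killed on leaving $\{x_1>\dots>x_N\}$, and let $\phi_u(x)=e^{-|x|^2/(2u)}\prod_{i<j}(x_i-x_j)$. Merging the endpoints in the Karlin--McGregor formula \cite{KM} gives the standard expression for the density of $W^N$ at times $-N<s_1<\dots<s_m<N$: it is proportional to
\[
\phi_{N+s_1}(x^1)\,\prod_{j=1}^{m-1}q_{s_{j+1}-s_j}(x^j,x^{j+1})\,\phi_{N-s_m}(x^m).
\]
Consequently, for $-N<a<b<N$ and given its values outside $(a,b)$, the process $W^N$ on $[a,b]$ is a bridge of the killed motion. That is, it consists of $N$ independent Brownian bridges conditioned not to meet. By Lemma \ref{l.gibbs}(b), whose proof applies to any index set $\Sigma\times\Lambda$, the ensemble $W^N$ is Gibbs in $\{1,\dots,k\}\times[a,b]$ for every $k\le N$. Brownian scaling and vertical translation preserve this property, and (G) follows.

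Fix distinct times $t_1,\dots,t_m$. For an interval $I$, let $n^N_j(I)$ be the number of $i\le N$ with $\tilde\DD^N_i(t_j)\in I$. The limit in (F1) has no fixed atoms, so any finite family of these counts, with bounded intervals $I$, converges jointly in law. By (F2), the probability that $n^N_j((x,\infty))\ne n^N_j((x,y])$ tends to zero as $y\to\infty$, uniformly in $N$. The joint convergence therefore extends to intervals $(x,\infty)$. Finally, for $i\le N$,
\[
\big\{\tilde\DD^N_i(t_j)>x\big\}=\big\{n^N_j((x,\infty))\ge i\big\}.
\]
So the joint distribution functions of the labelled points converge to those of the labelled limit points, which are finite by (F3). This proves the finite-dimensional convergence, and with it (T).
\end{proof}

\section{A consequence of the main results}\label{s.cons}

In \cite{CH}, uniform bounds on acceptance probabilities and minimal gaps are the route to the limit theorem. Here they follow from it by compactness.

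\begin{corollary}
Assume {\rm(G)} and {\rm(T)}. For each box $D$ and each $\epsilon>0$, there is a $\delta>0$ such that, for all large $N$,
\[
\PP\big(\AP_D(\LL^N)\le\delta\ \text{ or }\ \gap_D(\LL^N)\le\delta\big)<\epsilon.
\]
\end{corollary}

\begin{proof}
By Fatou's lemma, $\AP_D$ is lower semicontinuous, so the set $E_\delta=\{\min(\AP_D,\gap_D)\le\delta\}$ is closed. If the assertion fails, there are $N_j\to\infty$ with $\PP(\LL^{N_j}\in E_{1/j})\ge\epsilon$. By Theorem \ref{t.general}, we may assume that $\LL^{N_j}$ converges weakly to an ensemble $\LL$ that is Gibbs in $D$. Then $\PP(\LL\in E_\delta)\ge\epsilon$ for every $\delta>0$. This is impossible, because $\AP_D(\LL)$ and $\gap_D(\LL)$ are almost surely positive.
\end{proof}

\section{Uniform bounds on increments}\label{s.inc}

We apply the lifting inequality to two trapezoids. One rises over $[s,t]$ and bounds the increment from below. The other falls over $[s,t]$ and bounds it from above.

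\begin{proof}[Proof of Proposition \ref{p.inc}]
Let $h\ge0$ be piecewise linear and zero outside $(-T-1,T+1)$, but not identically zero. Put $\xi=\int h'\,dS$ and $\sigma^2=k\int h'(u)^2\,du$. Lemma \ref{l.lift}, with $F=1$ and $g_1=\dots=g_k=h/\sigma$, gives $\EE\,e^{-\xi/\sigma}\le e^{1/2}$. Write $x^-=\max\{-x,0\}$. Since $(x^-)^4\le24e^{-x}$ and $24e^{1/2}<3^4$, the $L^4$ norm of $\xi^-$ satisfies
\begin{equation}\label{e.L4}
\|\xi^-\|_4\le3\sigma.
\end{equation}

Fix $-T\le s<t\le T$, and let $d=t-s$. Let $h_1$ rise linearly from $0$ to $d$ on $[s,t]$, equal $d$ on $[t,T]$, and fall linearly to $0$ on $[T,T+1]$. Let $h_2$ rise linearly from $0$ to $d$ on $[-T-1,-T]$, equal $d$ on $[-T,s]$, and fall linearly to $0$ on $[s,t]$. Both functions vanish elsewhere. In both cases $\sigma^2=k(d+d^2)$, and the corresponding variables are
\begin{align*}
\xi_1&=\big(S(t)-S(s)\big)-d\,\big(S(T+1)-S(T)\big),\\
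\xi_2&=d\,\big(S(-T)-S(-T-1)\big)-\big(S(t)-S(s)\big).
\end{align*}
It follows that
\[
-dR-\xi_1^-\ \le\ S(t)-S(s)\ \le\ dR+\xi_2^-.
\]
Divide by $R\ge1$, and use \eqref{e.L4} and $d\le2T$, to obtain
\[
\Big\|\frac{S(t)-S(s)}{R}\Big\|_4\le d+6\sqrt{k(d+d^2)}\le\Big(\sqrt{2T}+6\sqrt{k(1+2T)}\Big)\sqrt d.\qedhere
\]
\end{proof}

\section{Proofs of the lifting inequality and the Gibbs criterion}\label{s.lem}

\begin{proof}[Proof of Lemma \ref{l.lift}]
Fix a value $e$ of $\pi\LL$ with $\AP(e)>0$. For $i\le k$, the function $e_i$ is affine on $[a,b]$, and $\int_a^bg_i'=0$. Hence $\langle g,e\rangle=0$, so that $M_g(e+B)=M_g(B)$. Since $g_i\ge g_{i+1}$ for all $i$, we also have $\gap(f+g)\ge\gap(f)$ for every $f$. Therefore
\begin{align*}
&\EE\big[F(e+B+g)\,M_g(e+B);\ \gap(e+B)>0\big]\\
&\qquad\le\EE\big[F(e+B+g)\,M_g(B);\ \gap(e+B+g)>0\big]\\
&\qquad=\EE\big[F(e+B);\ \gap(e+B)>0\big],
\end{align*}
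where the equality is \eqref{e.cm}. After division by $\AP(e)$, the first and last expressions are the conditional expectations of $F(\LL+g)M_g(\LL)$ and of $F(\LL)$ given $\pi\LL=e$. Averaging over $e$ gives \eqref{e.lift}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.gibbs}]
(a) The identity \eqref{e.metro} asserts the equality of two finite measures on $X$. So it holds for all bounded continuous $F$ if and only if it holds for all bounded measurable $F$. In the latter form, we may replace $F$ by $F\cdot(H\circ\pi)$ with $H$ bounded and measurable. Since $\pi\LL'=\pi\LL$, integrating out $B$ turns the identity into
\[
\EE\big[H(\pi\LL)\,\AP(\LL)\,F(\LL)\big]=\EE\big[H(\pi\LL)\,\Phi_F(\pi\LL)\big],
\]
where $\Phi_F(e)=\EE[F(e+B);\,\gap(e+B)>0]$. Thus \eqref{e.metro} is equivalent to the statement that, for each bounded measurable $F$,
\[
\AP(\LL)\,\EE\big[F(\LL)\,\big|\,\pi\LL\big]=\Phi_F(\pi\LL)\quad\text{almost surely}.
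\]
When $\AP(\LL)>0$ almost surely, this is the Gibbs property in $D$.

(b) Let $D'=J\times[a,b]$. Given $\pi_D\LL$, the law of the curves in $D$ is a product measure conditioned on the event $\{\gap_D>0\}$. To condition on $\pi_{D'}\LL$ is to reveal, in addition, the curves indexed by $K\setminus J$. By Fubini's theorem, the curves indexed by $J$ then have their product law conditioned on the corresponding section of that event, and this section almost surely has positive measure. The inequalities that involve no index in $J$ already hold, so the section is $\{\gap_{D'}>0\}$.
\end{proof}

\end{document}
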